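\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RH}{\lambda\mathsf{RH}}
\newcommand{\Um}{\lambda\mathsf{U}^-}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\To}{\Rightarrow}
\newcommand{\red}{\leadsto}
\newcommand{\reds}{\leadsto^{*}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\cast}[2]{\langle #1\blacktriangleright #2\rangle}

\title{General Recursion via the Reynolds--Hurkens Paradox:\\ the Types Must Grow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inconsistent type theories such as $\Um$ and $\mathsf{Type}:\mathsf{Type}$ compute all partial recursive functions by means of looping combinators. Whether they have a true fixed-point combinator has been open since 1986. We study the subsystem of $\Um$ that Coquand isolated for the Reynolds--Hurkens paradox, and prove that every infinite reduction sequence in it, under any strategy, contains type information of unbounded size. Hence no term reduces to itself, and no term $W$ reduces to $f\,W$. The obstruction is a delay operator $\delta$ that accumulates inside the types. It is the only obstruction: adding any equation $\delta^m=\delta^n$ with $m\neq n$ yields a fixed-point combinator. The problem for the whole of $\Um$ remains open.
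\end{abstract}

\section{Introduction}

A type theory in which every program terminates can still describe programs that do not. Capretta \cite{capretta} achieves this with a coinductive type of computations, each of which either returns a value or makes a step. Every finitary operator on partial functions then has a least fixed point. There is a price: the recursion equation holds up to an equivalence that forgets the steps, and not by conversion.

One may hope to avoid this price by giving up termination. Girard's paradox \cite{girard} provides non-normalizing terms in $\mathsf{Type}:\mathsf{Type}$, and its later versions do so in the smaller system $\Um$, with no primitive for recursion. Meyer and Reinhold \cite{meyer} proposed to extract from the paradox a \emph{fixed-point combinator}, that is, a term $Y\colon\forall\alpha.(\alpha\To\alpha)\To\alpha$ such that $Y\,\alpha\,f$ is convertible with $f\,(Y\,\alpha\,f)$.

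What comes out is weaker. Howe \cite{howe}, and later Coquand and Herbelin \cite{coquandherbelin}, obtained \emph{looping combinators}: sequences with $Y_n\,\alpha\,f=f\,(Y_{n+1}\,\alpha\,f)$. These suffice to program all partial recursive functions. Barthe and Coquand \cite{barthecoquand} showed that the short paradox of Hurkens \cite{hurkens} gives a true fixed-point combinator once the domains of abstractions are erased. Geuvers and Verkoelen \cite{geuvers} proved that the combinators of Curry and Turing cannot be typed in $\lambda\mathsf U$.

Coquand \cite{coquand23} isolated the assumptions behind the paradoxes of Reynolds \cite{reynolds} and Hurkens. One needs higher-order logic, a kind $A$, and maps $\In\colon TA\to A$ and $\Out\colon A\to TA$, where $T$ is the double powerset, such that
\[
\Out\,(\In\,u)=T\delta\,u,\qquad\text{where }\delta=\In\circ\Out .
\]
All this is definable in $\Um$. We call the resulting calculus $\RH$, and we allow any positive operator $T$. Coquand observes that his paradox does not reduce to itself, whereas the stronger equation $\Out\,(\In\,u)=u$ gives one that does.

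To my knowledge, the negative results obtained so far concern particular terms. They leave open that a more ingenious use of the same assumptions might close the loop. Here we prove a theorem about all terms of $\RH$.

The idea is to read $\delta$ as a computation step, like the one in Capretta's partial elements, but situated in the types. Each time an element of $A$ is opened, its components receive one more $\delta$. A computation that opens elements only to a bounded depth can be carried out in a normalizing system, so an infinite computation must go deeper and deeper. What has to be shown is that it cannot get rid of the $\delta$s it produces on the way.

Say that a fixed-point combinator is \emph{reducing} if $Y\,\alpha\,f$ has a reduct $W$ with $W\reds f\,W$. The untyped combinators of Curry and Turing have this property.

\begin{thm}\label{th:intro}
\begin{enumerate}
\item Every infinite reduction sequence in $\RH$ contains types or type arguments of unbounded size.
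\item No term of $\RH$ reduces to itself, and $\RH$ has no reducing fixed-point combinator.
\item If $T$ is the double powerset and we add a conversion $\delta^m=\delta^n$ with $m\neq n$, there is a reducing fixed-point combinator.
\end{enumerate}
\end{thm}

This falls short of the problem of Meyer and Reinhold in two respects. First, $\RH$ is a proper part of $\Um$: it has $\Out$, but not iteration into arbitrary kinds. Second, a conversion between $Z$ and $f\,Z$ may use expansions as well as reductions. Theorem \ref{th:ground} excludes these conversions too, unless one of their expansions introduces a type application whose argument contains a bound variable. I have not been able to remove that exception.

Section \ref{sec:calculus} defines the calculus. Section \ref{sec:looping} recalls the looping combinator and proves the third part of the theorem. Section \ref{sec:casts} proves strong normalization for a calculus with casts. Section \ref{sec:approx} translates the types of $\RH$ into that calculus. Section \ref{sec:delays} shows that the delays that matter remain visible in normal forms. Section \ref{sec:main} proves the first two parts of the theorem.

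\section{The calculus of the paradox}\label{sec:calculus}

The system has three levels: kinds, constructors and terms. \emph{Kinds} are generated by
\[
\kappa ::= * \mid A \mid \kappa\to\kappa .
\]
We fix a kind $T$ in which $A$ occurs at least once, and only positively. We write $T\kappa$ for the result of replacing $A$ by $\kappa$ in $T$. The double powerset is $T=(A\to *)\to *$.

\emph{Constructors} are the simply typed $\lambda$-terms, with kinds as their types, over the constants
\[
{\To}\colon *\to *\to *,\qquad
\forall_\kappa\colon(\kappa\to *)\to *,\qquad
\In\colon TA\to A,\qquad
\Out\colon A\to TA .
\]
A \emph{type} is a constructor of kind $*$. All constructors are $\eta$-long: a subterm of function kind is either an abstraction or applied to an argument. Substitution and $\beta$-reduction preserve this property. We do not display the $\eta$-expansions.

For a map $g$, define by recursion on kinds
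\[
*\langle g\rangle u=u,\qquad
A\langle g\rangle u=g\,u,\qquad
(\kappa\to\kappa')\langle g\rangle u=\lambda z.\,\kappa'\langle g\rangle\big(u\,(\kappa\langle g\rangle z)\big),
\]
where $g\,u$ is contracted at once if $g$ is an abstraction. We write $Tg\,u$ for $T\langle g\rangle u$. By positivity, $g\colon\kappa\to\kappa'$ gives $Tg\colon T\kappa\to T\kappa'$. The term $T\id\,u$ is the $\eta$-expansion of $u$, and $Tg\,(Tg'\,u)$ $\beta$-reduces to $T(g\circ g')\,u$.

\begin{defi}
Let $\delta=\lambda x.\,\In\,(\Out\,x)$. Constructors reduce by $\beta$ and by the rule
\[
\Out\,(\In\,u)\red T\delta\,u .
\]
\end{defi}

The rule gives two nonempty reductions that we shall use constantly:
\begin{equation}\label{eq:push}
\delta\,(\In\,u)\reds\In\,(T\delta\,u),\qquad
\Out\,(\delta\,x)\reds T\delta\,(\Out\,x).
\end{equation}

\begin{lem}\label{lem:nf}
Reduction of constructors is confluent and strongly normalizing.
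\end{lem}
\begin{proof}
The rules are left-linear and do not overlap, so they are confluent \cite{klop}. For normalization we use Reynolds' encoding in System F, as in \cite[Section 2.1]{coquand23}:
\begin{equation}\label{eq:encoding}
\begin{array}{l}
A=\Pi X.(TX\to X)\to X,\\
\In\,u=\lambda X.\lambda a.\,a\,(T(\lambda y.\,y\,X\,a)\,u),\qquad
\Out\,x=x\,(TA)\,(T\In).
\end{array}
\end{equation}
Here $\Out\,(\In\,u)$ $\beta$-reduces, in at least one step, to $T\In\,(T\Out\,u)$ and then to $T\delta\,u$. So an infinite reduction would give one in System F, which is impossible \cite{girard}.
\end{proof}

\emph{Terms} are given by
\[
M ::= h\mid \lambda h\colon\sigma.M\mid M\,M\mid \Lambda x\colon\kappa.M\mid M\,t ,
\]
where $\sigma$ is a type and $t$ is a constructor. Inside terms and judgments we identify convertible constructors. The typing rules are the usual introduction and elimination rules for $\To$ and $\forall$. In particular, $M\colon\forall x.\sigma$ gives $M\,t\colon\sigma[t/x]$. Terms reduce, in any context, by
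\[
(\lambda h\colon\sigma.M)\,M'\red M[M'/h],\qquad
(\Lambda x\colon\kappa.M)\,t\red M[t/x].
\]
Types are unique and are preserved by reduction. All terms of $\RH$ are assumed to be well typed.

\begin{defi}
The \emph{size} $|t|$ of a constructor is the number of symbols in its normal form, including the kinds of its variables and constants. The \emph{width} of a term $M$ is the largest size of a constructor argument in $M$ or of the type of a subterm of $M$.
\end{defi}

Up to renaming of variables, there are finitely many normal forms of each size. Note that a bound on the width of a term puts no bound on its length.

\section{Looping combinators and delays}\label{sec:looping}

In this section $T$ is the double powerset, so that $Tg\,u\,p=u\,(p\circ g)$. We work in the context $\alpha\colon *,\ f\colon\alpha\To\alpha$. The terms below are those of Coquand \cite{coquand23}, with $f$ inserted and with $\Out$ and $\delta$ made into parameters.

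\begin{lem}\label{lem:loop}
Let $o\colon A\to TA$ and $d\colon A\to A$ satisfy $o\,(\In\,u)=Td\,u$ and $o\,(d\,x)=Td\,(o\,x)$. There are terms $S_n\colon\alpha$, depending on $n$ only through $d^n$, such that $S_n\reds f\,S_{n+1}$.
\end{lem}
\begin{proof}
Put
\[
\begin{array}{l}
C\,p\,x=p\,x\To o\,x\,p\To\alpha,\\
x_0=\In\,(\lambda p.\forall x.\,C\,p\,x),\qquad
p_0=\lambda x.\forall p.\ p\,(d\,x)\To o\,x\,p\To\alpha .
\end{array}
\]
The hypotheses give $C\,(p\circ d)\,x=C\,p\,(d\,x)$ and $o\,(d^nx_0)\,p=\forall x.\,C\,p\,(d^{n+1}x)$. Therefore the following terms are well typed:
\[
\begin{array}{l}
L_n=\Lambda p.\ \lambda h\colon p\,(d^nx_0).\ \lambda k\colon(\forall x.\,C\,p\,(d^nx)).\ f\,\big(k\,x_0\,h\,(\Lambda x.\,k\,(d\,x))\big),\\[2pt]
R_n=\Lambda x.\ \lambda h\colon p_0\,(d^nx).\ h\,p_0\,(\Lambda p.\,h\,(p\circ d)).
\end{array}
\]
We have $L_{n+1}\colon p_0\,(d^nx_0)$ and $R_n\colon\forall x.\,C\,p_0\,(d^nx)$. Moreover
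\[
\Lambda p.\,L_n\,(p\circ d)\red L_{n+1},\qquad \Lambda x.\,R_n\,(d\,x)\red R_{n+1}.
\]
Let $S_n=L_n\,p_0\,L_{n+1}\,R_n$. Then
\[
S_n\reds f\,(R_n\,x_0\,L_{n+1}\,R_{n+1})\reds f\,(L_{n+1}\,p_0\,L_{n+2}\,R_{n+1})=f\,S_{n+1}.\qedhere
\]
\end{proof}

With $o=\Out$ and $d=\delta$ we get the known looping combinator $Y_n=\Lambda\alpha.\lambda f.\,S_n$. Its members differ only in the number of delays in their annotations. To close the loop we need not identify $\delta$ with the identity; it is enough to lose count at some point.

\begin{thm}\label{th:finite}
Let $m<n$ and add $\delta^m=\delta^n$ to the conversion of constructors. The resulting calculus has a reducing fixed-point combinator.
\end{thm}
\begin{proof}
Choose a positive multiple $k\geq m$ of $n-m$. Then $d=\delta^k$ is idempotent. Put $o=T\delta^{k-1}\circ\Out$. The hypotheses of Lemma \ref{lem:loop} follow from the rule and from (\ref{eq:push}). Since $d^2=d$, we have $S_2=S_1$, and so $S_1\reds f\,S_1$.
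\end{proof}

From now on $T$ is arbitrary again, and no conversion is added.

\section{A normalizing calculus with casts}\label{sec:casts}

We are going to replace $A$ by a kind of finite depth. The rule for $\Out$ and $\In$ will then hold only approximately, so we need a way to pass between a type and its approximations. We use casts that block reduction when they meet an undefined type. They behave like the labels of Hyland and Wadsworth \cite[Section 14.1]{barendregt} and like the casts of gradual type theory; see \cite{gcic} for the use of casts that fail in order to preserve normalization.

\emph{Target kinds} are the kinds without $A$. \emph{Target constructors} $a,b,c$ are built from $\To$, $\forall_\kappa$ and a new constant $\Omega\colon *$, and are taken up to $\beta\eta$. At a higher kind, $\Omega$ stands for $\lambda\vec z.\,\Omega$.

\begin{defi}
We write $a\sqsubseteq b$ if the long normal form of $a$ is obtained from that of $b$ by replacing some subterms of kind $*$ by $\Omega$.
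\end{defi}

This is a partial order with least element $\Omega$. Abstraction, application and substitution are monotone in all their arguments. Indeed, replacing a subterm of base kind destroys only the redexes inside that subterm, so every $\beta$-step of the larger term is matched by at most one step of the smaller.

\begin{defi}
\emph{Cast terms} are given by
\[
P ::= h\mid\lambda h.P\mid P\,P\mid\Lambda x\colon\kappa.P\mid P\,c\mid\cast abP .
\]
They reduce, in any context, by the two $\beta$-rules and by
\[
\begin{array}{rcl}
(\cast{a\To a'}{b\To b'}P)\,Q&\red&\cast{a'}{b'}\big(P\,(\cast baQ)\big),\\[2pt]
(\cast{\forall x.a}{\forall x.b}P)\,c&\red&\cast{a[c/x]}{b[c/x]}(P\,c).
\end{array}
\]
A rule that substitutes $c$ for $x$ applies only when their kinds agree. The typing rules are those for $\To$ and $\forall$, together with the following one: if $P\colon a$ and $a\sqsubseteq b$, then $\cast abP\colon b$.
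\end{defi}

Reduction is defined on all cast terms, typed or not. We do not need it to preserve types.

\begin{thm}\label{th:casts}
Every typable cast term is strongly normalizing.
\end{thm}
\begin{proof}
We adapt the method of candidates \cite{girard}. Let $\SN$ be the set of strongly normalizing cast terms, and let $\vec e$ range over lists of arguments. A set $C\subseteq\SN$ is \emph{saturated} if:
\begin{itemize}
\item[(S1)] it contains all members of $\SN$ of the form $h\,\vec e$, or of the form $(\cast abP)\,\vec e$ with $a=\Omega$ or $b=\Omega$;
\item[(S2)] it contains $R\,\vec e$ whenever $R$ is a redex whose argument is a constructor or lies in $\SN$, the contractum of $R$ is $R'$, and $R'\,\vec e\in C$.
\end{itemize}
The set $\SN$ is saturated. For (S2), the function part and the argument of $R$ and the terms in $\vec e$ are in $\SN$. So an infinite reduction of $R\,\vec e$ must eventually contract the head redex, and it then reaches a reduct of $R'\,\vec e$.

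\emph{Values.} The behavior of a cast depends on the constructors in it, so a value $v$ carries a constructor $\bar v$ as its first component. A value of kind $*$ is a pair $(a,C)$ of a target type and a saturated set; we write $P\in v$ for $P\in C$. A value of kind $\kappa\to\kappa'$ is a pair $(a,F)$, where $F$ maps values of kind $\kappa$ to values of kind $\kappa'$ and $\overline{F(v)}=a\,\bar v$.

Define a symmetric relation on values. At kind $*$, let $(a,C)\sim(b,C')$ if
\[
\cast abP\in C'\ \text{ for all }P\in C,\qquad
\cast baP\in C\ \text{ for all }P\in C' .
\]
At function kinds, let $(a,F)\sim(b,G)$ if $v\sim w$ implies $F(v)\sim G(w)$.

We interpret $\Omega$ as $(\Omega,\SN)$. By (S1), this value is related to every value of kind $*$. Hence at each kind the value of $\Omega$ is related to itself. The other constants are interpreted by
\[
\begin{array}{rcl}
v\To w&=&\big(\bar v\To\bar w,\ \{P\mid P\,Q\in w\text{ for all }Q\in v\}\big),\\[2pt]
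\forall(a,F)&=&\big(\forall a,\ \{P\mid P\,\bar v\in F(v)\text{ for all $v$ with }v\sim v\}\big).
\end{array}
\]
These sets are saturated; for the second we use that some $v$ satisfies $v\sim v$. Abstraction and application are interpreted componentwise. Thus each constructor $a$ has a value $a^\rho$ in each environment $\rho$. This value is invariant under $\beta\eta$ and commutes with substitution, and its first component is $a[\bar\rho]$.

\emph{The constants are related to themselves.} Let $v\sim v'$ and $w\sim w'$. Take $P\in v\To w$ and $Q\in v'$. Then $\cast{\bar v'}{\bar v}Q\in v$, and so
\[
\cast{\bar w}{\bar w'}\big(P\,(\cast{\bar v'}{\bar v}Q)\big)\in w' .
\]
By (S2), $(\cast{\bar v\To\bar w}{\bar v'\To\bar w'}P)\,Q\in w'$. With the symmetric argument, this proves $(v\To w)\sim(v'\To w')$.

Next let $(a,F)\sim(b,G)$. Take $P\in\forall(a,F)$ and $v\sim v$. Since $F(v)\sim G(v)$, we have $\cast{a\,\bar v}{b\,\bar v}(P\,\bar v)\in G(v)$. By (S2) and symmetry, $\forall(a,F)\sim\forall(b,G)$.

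Induction on the normal form of $b$ now gives
\begin{equation}\label{eq:related}
a\sqsubseteq b\ \text{ and }\ \rho\sim\rho'\quad\text{imply}\quad a^\rho\sim b^{\rho'} .
\end{equation}

\emph{Soundness.} Suppose $P\colon a$, let $\rho\sim\rho$, and let $\theta$ map each term variable $h\colon b$ of the context to a member of $b^\rho$. Then $P[\bar\rho][\theta]\in a^\rho$, by induction on the typing derivation. The introduction rules use (S2). Elimination of $\To$ is immediate. Elimination of $\forall$ at $c$ uses $c^\rho\sim c^\rho$, an instance of (\ref{eq:related}). The rule for casts follows from (\ref{eq:related}) and the definition of $\sim$.

Finally, take the value of $\Omega$ for every constructor variable, and the identity for $\theta$. An instance of $P$ is then in $\SN$. Since substitution preserves reduction steps, so is $P$.
\end{proof}

\section{Finite approximations of constructors}\label{sec:approx}

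Put $D_0=*$ and $D_{n+1}=TD_n$. For $k\leq m,n$ we define the truncation at depth $k$, as in Scott's inverse limit construction:
\[
c^{m,n}_k\colon D_m\to D_n,\qquad
c^{m,n}_0=\lambda x.\,\Omega,\qquad
c^{m+1,n+1}_{k+1}=Tc^{m,n}_k .
\]
Induction on $k$ gives $c_k\,\Omega=\Omega$, and then, whenever the kinds fit,
\[
c_k\circ c_l=c_{\min(k,l)},\qquad c_k\sqsubseteq c_{k+1}.
\]

Fix $N\geq1$; its value will be chosen in Lemma \ref{lem:closure}. We translate the kind $A$ as $D_N$, and we put
\[
\tr\In=c^{N+1,N}_N,\qquad \tr\Out=c^{N,N+1}_N,\qquad \pi_k=c^{N,N}_k .
\]
This defines a compositional translation $\tr t$ of constructors, which is not invariant under conversion. The composition law gives $\tr\In\circ\tr\Out=\pi_N$ and $\tr\Out\circ\tr\In=T\pi_{N-1}$. For $1\leq k\leq N$ it also gives
\begin{equation}\label{eq:pi}
\begin{array}{c}
\pi_k\circ\tr\In=\tr\In\circ T\pi_{k-1},\qquad
\tr\Out\circ\pi_k=T\pi_{k-1}\circ\tr\Out,\\[2pt]
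\tr\Out\circ\pi_k\circ\tr\In=T\pi_{k-1}.
\end{array}
\end{equation}

So opening an element costs one level of precision in the target, and produces one delay in the source. To keep track of both at once, we give a name to the delays produced by the rule.

\begin{defi}
\emph{Marked constructors} may contain a further constant $\Delta\colon A\to A$. \emph{Marked reduction} consists of $\beta$ and, in place of the original rule,
\[
\Out\,(\Delta^k(\In\,u))\red T\Delta^{k+1}\,u\qquad(k\geq0).
\]
A \emph{stack} is a maximal block $\Delta^k$ with $k\geq1$. A marked constructor $s$ \emph{represents} the constructor $s^\delta$ obtained by replacing $\Delta$ by $\delta$. If all stacks of $s$ are shorter than $N$, we define $\tr s$ by translating each stack $\Delta^k$ as $\pi_{N-k}$.
\end{defi}

By (\ref{eq:push}), a marked step from $s$ to $s'$ gives a nonempty reduction from $s^\delta$ to $s'^\delta$. Hence marked reduction terminates and preserves the constructor that is represented.

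\begin{lem}\label{lem:monotone}
Assume that all stacks involved are shorter than $N$.
\begin{enumerate}
\item If an unmarked constructor $t$ reduces to $t'$ in $\RH$, then $\tr t\sqsubseteq\tr{t'}$.
\item For marked $s$ and $s'$ we have $\tr s[\tr{s'}/x]\sqsupseteq\tr{s[s'/x]}$.
\item If $s$ reduces to $s'$ by a marked step, then $\tr s\sqsupseteq\tr{s'}$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first point, $\beta$-steps do not change the translation, and
\[
\tr{\Out\,(\In\,u)}=T\pi_{N-1}\tr u\sqsubseteq T\pi_N\tr u=\tr{T\delta\,u}.
\]
The translation of marked constructors is compositional except where two stacks merge. In that case
\[
\pi_{N-k}\circ\pi_{N-l}=\pi_{N-\max(k,l)}\sqsupseteq\pi_{N-k-l}.
\]
This proves the second point, and the third for $\beta$-steps. By the equations above, $\tr{\Out\,(\Delta^k(\In\,u))}=T\pi_{N-k-1}\tr u$. This is the translation of the contractum, up to merging of stacks.
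\end{proof}

\section{Delays cannot be hidden}\label{sec:delays}

We would like to say that a small constructor is represented only with short stacks. As it stands this is false. For the double powerset, and a type $\sigma$ not containing $y$, we have
\[
\Out\,(\delta^kx)\,(\lambda y.\sigma)=\Out\,x\,(\lambda y.\sigma)
\]
for every $k$. We show that when delays disappear in this way, the corresponding truncation disappears too.

\begin{lem}\label{lem:insert}
Let $g\colon A\to A$ be a fresh constant.
\begin{enumerate}
\item If $u\colon\kappa$ is $\beta$-normal, the $\beta$-normal form of $\kappa\langle g\rangle u$ is $u$ with $g$ inserted in front of some subterms of kind $A$.
\item If $e\,\vec u$ is $\beta$-normal of base kind, where $e\colon\kappa$ is headed by a variable or a constant, the $\beta$-normal form of $(\kappa\langle g\rangle e)\,\vec u$ is $e\,\vec u$ with $g$ inserted in front of some subterms of kind $A$.
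\end{enumerate}
\end{lem}
\begin{proof}
By simultaneous induction on $\kappa=\kappa_1\to\cdots\to\kappa_r\to\kappa_0$, where $\kappa_0$ is $*$ or $A$. In the second case the term reduces to
\[
\kappa_0\langle g\rangle\big(e\,(\kappa_1\langle g\rangle u_1)\cdots(\kappa_r\langle g\rangle u_r)\big),
\]
and we apply the first statement to each $u_i$. In the first case $u=\lambda\vec z.\,t$, and the term reduces to $\lambda\vec z.\,\kappa_0\langle g\rangle t'$, where $t'$ is $t$ with each $z_i$ replaced by $\kappa_i\langle g\rangle z_i$. We apply the second statement at each occurrence of a $z_i$, innermost first.
\end{proof}

Let $s$ be a marked normal form. Its \emph{skeleton} is obtained by deleting every $\Delta$. The skeleton is a normal form of $\RH$. Its \emph{nodes} are its subterm occurrences of kind $A$. Thus $s$ is its skeleton with a possibly empty stack at each node.

\begin{defi}
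A node is \emph{built} if it has the form $\In\,u$. It is \emph{inspected} if it is the first argument of $\Out$. No node is both, and a node that is neither is \emph{open}.

The \emph{successors} of a built node $\In\,u$ are the nodes at which Lemma \ref{lem:insert} inserts $g$ in $Tg\,u$. The successors of an inspected node $n$, occurring in $\Out\,n\,\vec u$, are the nodes at which it inserts $g$ in $Tg\,(\Out\,n)\,\vec u$. Open nodes have no successors.
\end{defi}

Consider the skeleton with powers of $\delta$ placed at its nodes. By (\ref{eq:push}), a factor $\delta^k$ at a node that is not open can be \emph{pushed}: we remove it and put $\delta^k$ at every successor. This is a nonempty reduction when $k\geq1$. Delays already present do not interfere, since the proof of Lemma \ref{lem:insert} treats them as constants and powers of $\delta$ commute.

Likewise, consider the translation of the skeleton with truncations placed at its nodes. By (\ref{eq:pi}), a truncation $\pi_j$ with $j\geq1$ at a node that is not open can be replaced by $\pi_{j-1}$ at every successor. This does not change the target constructor. Here too the operators at a node commute.

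The successor relation has no cycle. Otherwise we could push a single $\delta$ forever, against Lemma \ref{lem:nf}.

\begin{lem}\label{lem:trim}
Let $s$ be a marked normal form with $|s^\delta|\leq B$.
\begin{enumerate}
\item The skeleton of $s$ has size at most $B$. If $s$ has kind $*$, it has the same head symbol as the normal form of $s^\delta$.
\item There is a marked normal form $s'$ that represents the same constructor and has no stack longer than $B$. Moreover $\tr{s'}=\tr s$, provided that $N>B+k$ for every stack $\Delta^k$ of $s$.
\end{enumerate}
\end{lem}
\begin{proof}
We compute the normal form of $s^\delta$. Push all delays as far as possible. We obtain the skeleton with a power $\delta^{j(n)}$ at each open node $n$, and nothing at the other nodes. If $n$ is reachable from a node that carries $\Delta^k$ in $s$, then $j(n)\geq k$.

Let $E_j(x)$ be the normal form of $\delta^jx$. Then $E_0(x)=x$, and
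\[
\delta^{j+1}x=\In\,(T\delta^j\,(\Out\,x)).
\]
The term $Tg\,(\Out\,x)$ is normal. It contains $g$ at least once, because $A$ occurs in $T$. Each occurrence of $g$ is applied to a term not headed by $\In$, and is not itself the head of an argument of $\Out$. Hence we obtain $E_{j+1}(x)$ by putting $E_j$ for $g$ in $\In\,(Tg\,(\Out\,x))$, with no further reduction. By induction, $E_j(x)$ contains $x$ and at least $j$ occurrences of $\In$.

For the same reason, wrapping each open node $n$ in $E_{j(n)}$ creates no redex. The result is therefore the normal form of $s^\delta$. It contains every symbol of the skeleton, and its size is at least every $j(n)$. This proves the first point. It also shows that a stack from which an open node is reachable has length at most $B$.

Let $s'$ be $s$ with all the other stacks deleted. Consider one of them, $\Delta^k$. Every path from its node consists of at most $B$ nodes, none of them open. So repeated pushing makes $\delta^k$ vanish. It also makes $\pi_{N-k}$ vanish, because $N-k>B$ keeps the index positive along each path. Hence deleting this stack changes neither the constructor represented nor the translation.
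\end{proof}

Now fix a bound $B$. Let $\mathcal R$ be the set of marked normal forms $s$ with $|s^\delta|\leq B$ and with no stack longer than $B$. By the first point of the lemma, $\mathcal R$ is finite up to renaming. It does not depend on $N$.

\begin{defi}
Let $N>B$. A target constructor $a$ \emph{approximates} a constructor $t$ of $\RH$ if $a\sqsupseteq\tr s$ for some $s\in\mathcal R$ that represents $t$.
\end{defi}

The next lemma is the heart of the proof. One value of $N$ serves for any number of successive substitutions, as long as their results stay small.

\begin{lem}\label{lem:closure}
For every $B$ there is an $N>B$ with the following properties.
\begin{enumerate}
\item If $t$ is normal and $|t|\leq B$, then $\tr t$ approximates $t$.
\item If $a$ approximates $t$, $b$ approximates $t'$, and $|t[t'/x]|\leq B$, then $a[b/x]$ approximates $t[t'/x]$.
\item An approximation of $\sigma\To\tau$ has the form $a\To b$, where $a$ approximates $\sigma$ and $b$ approximates $\tau$. An approximation of $\forall x.\sigma$ has the form $\forall x.a$, where $a$ approximates $\sigma$.
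\end{enumerate}
\end{lem}
\begin{proof}
Up to renaming, there are finitely many substitutions $s[s'/x]$ with $s,s'\in\mathcal R$. For each of them choose a marked reduction to normal form. Let $L\geq B$ bound the length of all stacks in these reductions, and put $N=L+B+1$.

The first point holds because $t\in\mathcal R$.

For the second, let $s,s'\in\mathcal R$ witness the hypotheses, and let $r$ be the chosen normal form of $s[s'/x]$. By monotonicity and Lemma \ref{lem:monotone},
\[
a[b/x]\sqsupseteq\tr s[\tr{s'}/x]\sqsupseteq\tr{s[s'/x]}\sqsupseteq\tr r .
\]
The term $r$ represents $t[t'/x]$, whose size is at most $B$. Lemma \ref{lem:trim} gives an $r'\in\mathcal R$ that represents the same constructor and satisfies $\tr{r'}=\tr r$.

For the third, let $s\in\mathcal R$ represent $\sigma\To\tau$. By Lemma \ref{lem:trim}, $s=s_1\To s_2$. Then $s_1$ and $s_2$ belong to $\mathcal R$ and represent $\sigma$ and $\tau$. Anything above $\tr{s_1}\To\tr{s_2}$ has the required form. The case of $\forall$ is the same.
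\end{proof}

\section{Cycles and fixed points}\label{sec:main}

\begin{thm}\label{th:main}
There is no infinite reduction sequence of bounded width in $\RH$.
\end{thm}
\begin{proof}
Let $M_0\red M_1\red\cdots$ have width at most $B$, and take $N$ from Lemma \ref{lem:closure}. A \emph{decoration} of a term $M$ is a cast term obtained as follows. Erase the types of the $\lambda$-bound variables and translate the kinds. Replace each constructor argument by an approximation of it. Finally, put in front of each subterm any number of casts $\cast ab$, where both $a$ and $b$ approximate the type of that subterm.

\emph{The term $M_0$ has a typable decoration.} Write all constructors in normal form and translate them by $\tr\cdot$. A subterm of type $\sigma$ is to receive the type $\tr\sigma$. The only rule that does not translate directly is the passage from $M\colon\forall x.\sigma$ to $M\,t\colon\tau$, where $\tau$ is the normal form of $\sigma[t/x]$. There we insert the cast
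\[
\cast{\tr\sigma[\tr t/x]}{\tr\tau}.
\]
It is well typed by the first point of Lemma \ref{lem:monotone}. Both its types approximate $\tau$, by the first two points of Lemma \ref{lem:closure}.

\emph{Every decoration of $M_i$ reduces, in at least one step, to a decoration of $M_{i+1}$.} Suppose first that the contracted redex is $(\lambda h\colon\sigma.M)\,M'$, of type $\tau$. Its decoration has the form
\[
(\cast{a_1}{b_1}\cdots\cast{a_r}{b_r}\lambda h.P)\,Q,
\]
where all $a_j$ and $b_j$ approximate $\sigma\To\tau$. By the third point of Lemma \ref{lem:closure} they are implications, so no cast blocks. We distribute the casts one after the other. This puts casts between approximations of $\sigma$ around $Q$, and casts between approximations of $\tau$ around the application. Then we contract the $\beta$-redex. The result decorates $M[M'/h]$.

Suppose next that the redex is $(\Lambda x.M)\,t$ with $M\colon\sigma$, and that $t$ is decorated by $c$. The casts around the abstraction are between universal types, and again we distribute them and contract the redex. Every constructor affected by these steps has the form $a[c/x]$. Here $a$ approximates some $t'$ that is the type of a subterm of $M$ or a constructor argument in $M$. Then $t'[t/x]$ is the type of a subterm of $M_{i+1}$ or a constructor argument in it, so its size is at most $B$. By the second point of Lemma \ref{lem:closure}, $a[c/x]$ approximates $t'[t/x]$. Thus we again have a decoration.

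We have produced an infinite reduction of a typable cast term, against Theorem \ref{th:casts}.
\end{proof}

\begin{cor}\label{cor:cycle}
No term $W$ of $\RH$ reduces in one or more steps to a term that contains $W$. In particular, there is no reduction cycle and no reducing fixed-point combinator.
\end{cor}
\begin{proof}
Repeat the reduction inside the new copy of $W$. This gives an infinite reduction in which no new types or constructor arguments appear.
\end{proof}

Together with Theorem \ref{th:finite}, this completes the proof of Theorem \ref{th:intro}. Note that reductions under binders are allowed. They are needed in Theorem \ref{th:finite}, so a result about head reduction alone would not have been enough.

The corollary is not an artifact of taking $\In$ and $\Out$ as constants.

\begin{cor}
Let $M$ be a term of $\Um$ obtained from a term of $\RH$ by the encoding (\ref{eq:encoding}). No reduct $W$ of $M$ reduces, in one or more steps, to $W$ or to $f\,W$ with $f$ a variable.
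\end{cor}
\begin{proof}
Constructors of $\Um$ are strongly normalizing, so such a reduction contains a step at the level of terms. The encoding does not change that level. Repeating the reduction therefore gives an infinite reduction in $\RH$ whose constructors have encodings of bounded size.

It remains to see that normalizing the encoding of a normal constructor erases nothing. The encoding of $\In\,u$ inserts $\lambda y.\,y\,X\,a$ at some nodes of $u$, as in Lemma \ref{lem:insert}, where $a$ is a variable. At a built node this leaves an occurrence of $a$ and moves to the successors. At any other node it creates no redex. An occurrence of $\Out$ is applied to a neutral term, so it stays neutral. Thus every symbol leaves a trace, and a bound on the encodings bounds the width in $\RH$. Theorem \ref{th:main} applies.
\end{proof}

We finally turn to conversions. A conversion from $Z$ to $f\,Z$ is a finite sequence of typed terms, each obtained from the previous one by a reduction step or by the reverse of one, an \emph{expansion}. Call a step \emph{ground} if its redex is $(\lambda h\colon\sigma.M)\,M'$, or is $(\Lambda x.M)\,t$ where no free variable of $t$ is bound in the surrounding term. Ground steps may occur under any binders.

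\begin{thm}\label{th:ground}
Let $f$ be a variable. There is no conversion in $\RH$ from a term $Z$ to $f\,Z$ in which all expansions are ground.
\end{thm}
\begin{proof}
Suppose there is one. Let $E$ be the finite set of constructor arguments of its expansions. By renaming, we may assume that no variable free in $E$ is ever bound. Let $\red_E$ consist of all contractions of redexes $(\lambda h\colon\sigma.M)\,M'$, and of redexes $(\Lambda x.M)\,t$ with $t\in E$.

In an $E$-reduct of a term, every type of a subterm and every constructor argument comes from one in the original term by substituting members of $E$ for bound variables. So the width stays bounded, and $\red_E$ terminates by Theorem \ref{th:main}.

A residual of an $E$-redex, under any reduction, is an $E$-redex. By the parallel moves lemma \cite{klop}, $\red_E$ is therefore confluent and commutes with $\red$. Let $M^\circ$ be the $E$-normal form of $M$. If $M\red M'$, commutation gives a term $V$ with $M^\circ\reds V$ and $M'\red_E^*V$. Hence $M^\circ\reds M'^\circ$. If $M'\red_EM$, then $M^\circ=M'^\circ$.

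Following the conversion step by step, we get $Z^\circ\reds(f\,Z)^\circ=f\,Z^\circ$. This contradicts Corollary \ref{cor:cycle}.
\end{proof}

Let us compare this with the coinductive treatment of recursion. In \cite{capretta} the steps of a computation are data, and the fixed-point equation is obtained by passing to an equality that ignores them. In $\RH$ the programs show no steps at all, but the steps are still counted, in the types. Theorem \ref{th:main} says that no infinite computation can keep this count bounded. Theorem \ref{th:finite} says that the fixed-point equation returns as soon as conversion fails to distinguish two values of the count.

\end{document}
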